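\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm,amsmath,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Signs and vanishing of coefficients]{Signs and vanishing of coefficients of modular forms of half integral weight}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11F37, 11F30}

\begin{abstract}
We prove that the signs of the Fourier coefficients of the first two canonical basis elements of level $4$ and large half integral weight $k$ are equidistributed among the indices up to $k^{3/2-\delta}$. We also prove an analogue of Lehmer's conjecture with few exceptions. If the ratio of index to weight lies in a compact set avoiding a closed countable set, then only $O(K^{2/3+\delta})$ of these coefficients vanish in all weights up to $K$ together. This determines the exact number of zeros of almost every element of the canonical bases.
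\end{abstract}
\maketitle

\section{Introduction}

A basic question about a modular form with real Fourier coefficients is how often these coefficients are positive, negative, or zero. Lehmer~\cite{Le} asked whether a coefficient of $\Delta$ can vanish, and Bruinier and Kohnen~\cite{BK} asked whether the signs of the coefficients of a cusp form of half integral weight are equidistributed. For Hecke eigenforms there are results within a single square class~\cite{IW}, where the Sato--Tate law applies. Across square classes there are lower bounds for the number of sign changes, due to Lester and Radziwi{\l}{\l}~\cite{LR} in fixed weight and to J\"a\"asaari~\cite{Ja} for many eigenforms of large weight. For weight $\frac32$ eigenforms attached to elliptic curves, nonvanishing at almost all admissible discriminants follows from the work on Goldfeld's conjecture in~\cite{Sm,OAI,BT}, which gives no information about signs.

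Such questions are tied to the zeros of weakly holomorphic forms. Write $k=12a+b+\frac12$, with $a\in\Z$ and $b\in\{6,8,9,\dots,17,19\}$. The Kohnen plus space $M_k^!$ of weakly holomorphic forms of weight $k$ on $\Gamma_0(4)$ has the canonical basis
\[
f_{k,m}(\tau)=q^{-m}+\sum_{n>N_k}a_k(m,n)q^n,\qquad m\ge -N_k,\quad (-1)^{b-1}m\equiv0,1\pmod 4,
\]
of Duke and Jenkins~\cite{DJ}, where $N_k=\frac k3+O(1)$. Its first two elements, $f_k$ and $f_k^*$, are cusp forms when $k$ is large. Folsom and Jenkins~\cite{FJ} showed that $f_{k,m}$ has
\begin{equation}\label{count}
5a+\frac{5m}4+\frac b2-C-\epsilon(k,m)
\end{equation}
zeros in a fundamental domain for $\Gamma_0(4)$. Here $C\in\{\frac34,1,\frac32,\frac74\}$ is determined by $b$ and the parity of $m$, and $\epsilon(k,m)\geq 0$ is the excess order of vanishing at a cusp. By locating zeros on an arc, they proved that $\epsilon(k,m)\le 3a+\frac{3m}4+\frac b2-C$ for $m\ge 9|a|+109$, and they interpreted this as a weak form of Lehmer's conjecture. The full analogue is the equality $\epsilon(k,m)=0$, which says that the coefficient of $q^m$ in one of $f_{2-k}$, $f_{2-k}^*$ is nonzero.

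Our first theorem answers the question of Bruinier and Kohnen for these cusp forms in the weight aspect.

\begin{thm}\label{mainthm}
Fix $\delta>0$. Let $\sum c(m)q^m$ be $f_k$ or $f_k^*$, and choose one of the two residue classes modulo $4$ allowed by the plus space condition. If $k\to+\infty$ and $k\le X\le k^{3/2-\delta}$, then the number of $m\le X$ in this class with $c(m)>0$ is
\[
\left(\frac18+o(1)\right)\left(X-\frac k3\right),
\]
and the same holds for the number with $c(m)<0$.
\end{thm}

Since the expansion starts at $m=\frac k3+O(1)$, each sign occurs asymptotically half of the time. There is no average over the weight. We know of no earlier theorem giving equidistribution of signs over all indices for a family of cusp forms of half integral weight.

When $m$ is comparable to $|k|$, vanishing is much rarer than any density statement would show.

\begin{thm}\label{lehmerthm}
There is a closed countable set $\mathcal T\subset\R$ with the following property. For every compact set $I\subset\R\setminus\mathcal T$ and every $\delta>0$, the number of basis elements $f_{k,m}$ with
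\[
|k|\le K,\qquad m/|k|\in I,\qquad \epsilon(k,m)>0
\]
is $O_{I,\delta}(K^{2/3+\delta})$.
\end{thm}

An interval of ratios contains on the order of $K^2$ basis elements, and the bound is smaller than the number of weights. Thus, in almost every weight, the analogue of Lehmer's conjecture holds on $I$ with no exception. We also obtain the following count of zeros.

\begin{cor}\label{zerocor}
If $|k|\to\infty$ and $|k|\le X\le|k|^{3/2-\delta}$, then all but $o(X)$ of the $f_{k,m}$ with $m\le X$ have exactly $5a+\frac{5m}4+\frac b2-C$ zeros in a fundamental domain for $\Gamma_0(4)$. In particular, this holds for all but $o(K^2)$ of the $f_{k,m}$ with $|k|\le K$ and $m\le K$.
\end{cor}

The proofs apply to $\Delta^rH$ for a general fixed form $H$. They therefore cover the powers of Euler's product, whose vanishing coefficients are studied in~\cite{Se,HNW}. They require the weight to grow. We prove nothing about a fixed weight as $m\to\infty$, and our forms are not Hecke eigenforms in general.

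For indices comparable to $r$, we express a coefficient as a sum over solutions of $E_2(z)=t$. The use of Morse theory to select the saddle points is familiar from analytic combinatorics~\cite{PW}. The Ax--Schanuel theorem of Pila and Tsimerman~\cite{PT} shows that at most two saddle points dominate. Vanishing coefficients then give lattice points very close to a transcendental surface, and we count these by the methods of Bombieri and Pila~\cite{BP} and Jarn\'ik~\cite{Jar}. For larger indices, the coefficients are governed by the Eisenstein integers of a single norm $N$, and we show that shifting the index by $N$ almost always reverses the sign.

Section~\ref{sec2} reduces the results above to statements about $\Delta^rH$. Section~\ref{sec3} proves Theorem~\ref{mainthm} from the computations of sections~\ref{sec4} and~\ref{sec5}, and section~\ref{sec6} completes the proof of Theorem~\ref{lehmerthm}.

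\section{Definitions}\label{sec2}

We write $z=x+iy$ for a point of the upper half plane $\HH$, and put $e(z)=e^{2\pi iz}$ and $\partial=\frac1{2\pi i}\frac d{dz}$. The Eisenstein series $E_2,E_4,E_6$ have constant term $1$, so that $\partial\log\Delta=E_2$.

Throughout, $H\neq0$ is a fixed modular form of weight $w\in\frac12\Z$ for a subgroup of finite index in $\SL_2(\Z)$. We assume that it is holomorphic on $\HH$ and at the cusps, that its multiplier has finite order, and that its Fourier coefficients are real and supported on $\nu+\Z$ for some $\nu\in\Q$. For $r\in\Z$, write
\[
\Delta(z)^rH(z)=\sum_{n\in\nu+\Z}c_r(n)e(nz).
\]
In $c_r(n)$ we always take $n\in\nu+\Z$. Constants may depend on $H$ and $\delta$. We will prove the following three statements.

\begin{thm}\label{gensign}
If $r\to+\infty$ and $2r\le X\le r^{3/2-\delta}$, then each of the inequalities $c_r(n)>0$ and $c_r(n)<0$ holds for $(\frac12+o(1))(X-r)$ values of $n\in(r,X]$.
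\end{thm}

\begin{thm}\label{genlehmer}
There is a closed countable set $\mathcal T_H\subset[1,\infty)$, containing $1$, such that for every compact $I\subset(1,\infty)\setminus\mathcal T_H$ there are $O_I(K^{2/3+\delta})$ pairs $(r,n)$ with $1\le r\le K$, $n/r\in I$ and $c_r(n)=0$.
\end{thm}

\begin{proposition}\label{negative}
There is a finite set $\mathcal T_H^-\subset[-1,\infty)$, containing $-1$, with the following property. For each $\eta>0$ and all large $r$, we have $c_{-r}(n)\ne0$ whenever $-r<n\le r^{3/2}$ and $n/r$ has distance at least $\eta$ from $\mathcal T_H^-$.
\end{proposition}

To pass to the canonical basis, we use the identities
\[
a_k(m,n)=-a_{2-k}(n,m),\qquad f_k=\Delta(4\tau)^af_{b+\frac12},\qquad f_k^*=\Delta(4\tau)^af^*_{b+\frac12}
\]
from~\cite{DJ}. The $24$ forms $f_{b+\frac12}$, $f^*_{b+\frac12}$ are holomorphic and have integer coefficients. If $h$ is one of them, we take
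\[
H(z)=\tfrac12\left(h\left(\tfrac z4\right)\pm h\left(\tfrac z4+\tfrac12\right)\right).
\]
Neither function is zero, because the even and odd parts of $h$ give its expansions at the cusps $0$ and $\frac12$ (see~\cite[\S2]{FJ}). The coefficient of $q^m$ in $\Delta(4\tau)^rh(\tau)$ is $c_r(m/4)$, with the sign in $H$ chosen according to the parity of $m$. Taking $r=a=\frac k{12}+O(1)$, we see that Theorem~\ref{gensign} implies Theorem~\ref{mainthm}.

By~\cite[\S2]{FJ}, we have $\epsilon(k,m)=0$ exactly when $a_k(m,n)\ne0$ for the least $n>N_k$ which is allowed by the plus space condition and has parity opposite to $m$. The allowed $n$ alternate in parity, so $f_{2-k,n}$ is $f_{2-k}$ or $f^*_{2-k}$. Since $2-k=12(-2-a)+(25-b)+\frac12$, it follows that
\[
\epsilon(k,m)=0\quad\Longleftrightarrow\quad c_{-2-a}(m/4)\ne0
\]
for one of our finitely many $H$. Theorem~\ref{lehmerthm} now follows from Theorem~\ref{genlehmer} for negative $k$ and Proposition~\ref{negative} for positive $k$, with $\mathcal T=\frac13\bigcup_H(\mathcal T_H\cup\mathcal T_H^-)$. In the same way, Theorem~\ref{gensign} and Proposition~\ref{negative} give the first assertion of Corollary~\ref{zerocor}. For the second, take $X=K$ and $|k|\ge K^{3/4}$.

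\section{Proof of Theorem~\ref{mainthm}}\label{sec3}

We prove Theorem~\ref{gensign}, assuming Propositions~\ref{saddle} and~\ref{peaks} below. Fix a large number $T$. Summing Proposition~\ref{peaks} over dyadic ranges shows that each sign is taken by half of the $c_r(n)$ with $Tr<n\le X$, up to an error $O(XT^{-\delta/2})$. Here we may assume that $\delta<\frac1{20}$. It remains to treat $n/r\in(1,T]$.

The exceptional set in Proposition~\ref{saddle} has measure zero. It is therefore enough to prove equidistribution for $t=n/r$ in a compact subinterval of one of the intervals $J$ of that proposition. There $c_r(n)$ is asymptotic to a sum of $p\le2$ terms, coming from saddle points $z_j(t)$, and the leading exponents satisfy $\psi_{j,0}'=-2\pi iz_j$. Fix $l_0\geq 2$. For $0\le l<l_0$, formula~\eqref{expansion} gives
\begin{equation}\label{block}
r^{1/2}e^{-r\re\psi_{1,0}(t)-2\pi l\im z_1(t)}\,c_r(n+l)=\sum_{j=1}^pA_j\,e(-l\re z_j(t))+o(1),
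\end{equation}
uniformly in $t$, where the $A_j$ do not depend on $l$ and $|A_j|\asymp1$. The left side is real. Put $x(t)=\re z_1(t)$.

Suppose that $p=1$. Comparing $l=0$ with $l=1$ and letting $r\to\infty$ shows that $2x(t)\in\Z$. Since $E_2(iy)<1<t$, we have $x(t)\notin\Z$. Hence the signs alternate.

Suppose that $p=2$. Then $\re z_2=-x$, and $2x=z_1-z_2$ is a nonconstant analytic function by Lemma~\ref{independence}. Let $\eta>0$. By the Erd\H os--Tur\'an inequality, we can remove finitely many intervals of $t$, of total length at most $\eta$, and choose $l_0$ so that two conditions hold for the remaining $t$. The number $2x(t)$ is bounded away from $\Z$, and the points $lx(t)$, $0\le l<l_0$, have discrepancy at most $\eta$ modulo $1$. Taking imaginary parts in~\eqref{block} for $l=0,1$ gives $A_2=\overline{A_1}+o(1)$. The right side of~\eqref{block} is thus
\[
2\re\big(A_1e(-lx(t))\big)+o(1).
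\]
For large $r$, it takes each sign $(\frac12+O(\eta))l_0$ times. Dividing the range of $n$ into blocks of length $l_0$, and then letting $\eta\to0$ and $T\to\infty$, completes the proof. \qed

\section{Saddle point sums}\label{sec4}

The saddle points of $\Delta(z)^re(-nz)$ are the solutions of $E_2(z)=n/r$. There are infinitely many of them modulo $1$, but at most two matter.

\begin{proposition}\label{saddle}
Every $t_0>1$ outside a closed countable set lies in an open interval $J$ with the following property. There are $p\in\{1,2\}$ and analytic functions $z_j$ and $\psi_{j,l}$ on $J$, for $1\le j\le p$ and $l\ge0$, such that
\[
E_2(z_j(t))=t,\qquad \psi_{j,0}(t)=\log\Delta(z_j(t))-2\pi itz_j(t),
\]
and such that for each $L\geq 1$, locally uniformly for $t=n/r\in J$,
\begin{equation}\label{expansion}
r^{1/2}c_r(n)=\sum_{j=1}^p\exp\left(\sum_{l=0}^L\psi_{j,l}(t)r^{1-l}\right)+O\left(r^{-L}e^{r\re\psi_{1,0}(t)}\right).
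\end{equation}
Up to a nonzero integer factor, the $j$th term is the usual saddle point expansion at $z_j$. If $p=2$, then $z_2=-\overline{z_1}$, $z_2\not\equiv z_1\pmod 1$, and $\re\psi_{2,0}=\re\psi_{1,0}$.
\end{proposition}

We need to know that different saddle points satisfy no relations.

\begin{lemma}\label{independence}
Let $z_1,\dots,z_p$ be holomorphic maps from a disc to $\HH$ with $E_2(z_i(t))=t$, no two of which differ by an integer. Then the $3p+1$ functions $t$, $z_i$, $E_4(z_i)$, $E_6(z_i)$ are algebraically independent over $\CC$.
\end{lemma}

\begin{proof}
We use the Ax--Schanuel theorem with derivatives~\cite[Theorem 1.3]{PT}. It says that if $z_1,\dots,z_p$ are nonconstant and no two are related by an element of $\mathrm{GL}_2^+(\Q)$, then the functions $z_i,j(z_i),j'(z_i),j''(z_i)$ generate a field of transcendence degree at least $3p+1$ over $\CC$. Since $j,j',j''\in\CC(E_2,E_4,E_6)$, this field lies in the one generated by our $3p+1$ functions.

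It remains to check the hypothesis. If $z_2=\gamma z_1$, then $E_2\circ\gamma=E_2$ identically. Now $E_2(iy)\to1$ as $y\to\infty$, while $E_2$ is unbounded along a geodesic tending to a rational number. Hence $\gamma$ fixes $\infty$, and comparing Fourier expansions shows that $\gamma$ is translation by an integer.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{saddle}]
Call $t_0$ good if it lies in such an interval. The good points form an open set, and $E_2$ has countably many critical values. It suffices to show that any $t_0>1$ which is not a critical value has a punctured neighborhood of good points.

Give the cylinder $\HH/\Z$ its complete hyperbolic metric, and put $\Phi(z)=y^6|\Delta(z)|$. The harmonic function
\[
\varphi(z)=\log|\Delta(z)e(-t_0z)|=\log\Phi(z)-6\log y+2\pi t_0y
\]
has gradient of length $2\pi y|E_2(z)-t_0|$, and its critical points are nondegenerate saddles.

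We claim that $\{\varphi\le B,\ |\nabla\varphi|\le1\}$ is compact for every $B$. Since $t_0>1$, we have $\varphi\to\infty$ as $y\to\infty$. If $y\to0$ while $\varphi\le B$, then $\Phi(z)\to0$, so the image of $z$ in $\SL_2(\Z)\backslash\HH$ tends to the cusp. The invariant function $|yE_2(z)-\frac3\pi|$ then tends to infinity, and so does $|\nabla\varphi|$. This proves the claim.

Let $\mu$ be the infimum of $\max\varphi$ over all cycles homologous to a horizontal circle. For large $B$, the set $\{\varphi\le-B\}$ lies in the union of the open Ford discs at the rational cusps. These are disjoint and simply connected, so $\mu>-\infty$. By the claim, Morse theory applies to $\varphi$ (see~\cite{Pa}). For small $c>0$, the set $\{\varphi\le\mu+c\}$ deforms onto the union of $\{\varphi\le\mu-c\}$ and the descending arcs $\gamma_j$ through the finitely many critical points of height $\mu$. The horizontal circle is therefore homologous to
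\[
\sum_jm_j\gamma_j+\gamma',\qquad m_j\in\Z,
\]
where $\gamma'$ is a piecewise smooth chain in $\{\varphi<\mu-\frac c2\}$. By the definition of $\mu$, some $m_j$ is nonzero. We discard the $j$ with $m_j=0$.

Now integrate $\Delta(z)^rH(z)e(-nz)\,dz$ over this cycle, for $t=n/r$ near $t_0$. The critical point on $\gamma_j$ continues to a holomorphic solution $z_j(t)$ of $E_2(z)=t$. By the saddle point method, the integral over $\gamma_j$ has a complete asymptotic expansion with coefficients analytic in $t$. Its leading term is a nonzero constant times
\[
r^{-1/2}e^{r\psi_{j,0}(t)}H(z_j)E_2'(z_j)^{-1/2}.
\]
The integral over $\gamma'$ is exponentially smaller than each $e^{r\psi_{j,0}(t)}$.

On a short interval on either side of $t_0$, no $H(z_j)$ vanishes, and any two of the real analytic functions $\re\psi_{j,0}$ are identical or nowhere equal. Keeping only the terms for which $\re\psi_{j,0}$ is largest gives~\eqref{expansion} for some $p\geq1$.

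Since $\psi_{j,0}'=-2\pi iz_j$, these $z_j$ have the same imaginary part. Put $z_j^*(t)=-\overline{z_j(\bar t)}$, which is again a holomorphic solution of $E_2(z)=t$. Then
\[
z_j+z_j^*=z_1+z_1^*.
\]
By Lemma~\ref{independence}, this forces $z_j\equiv z_1$ or $z_j\equiv z_1^*\pmod 1$. Hence $p\le2$, and we may take $z_2=z_1^*$.
\end{proof}

\subsection{Negative powers}
For negative powers there is one saddle point on the imaginary axis, as in the work of Mallows, Odlyzko and Sloane~\cite{MOS}.

\begin{proof}[Proof of Proposition~\ref{negative}]
The function $-E_2(iy)$ decreases from $\infty$ to $-1$, and is asymptotic to $y^{-2}$ as $y\to0$. By its expansions at $0$ and $\infty$, the function $H(iy)$ has finitely many zeros. Let $\mathcal T_H^-$ consist of $-1$ and the values of $-E_2$ at these zeros.

Choose $y$ with $-E_2(iy)=n/r$. Then $r^{-1/4}\ll y\ll_\eta1$, and $c_{-r}(n)$ is a nonzero multiple of
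\[
\int_{-1/2}^{1/2}e^{rS(x)}\frac{H(x+iy)}{H(iy)}\,dx,\qquad S(x)=24\sum_{l\ge1}\sigma_{-1}(l)e^{-2\pi ly}\big(e(lx)-1-2\pi ilx\big).
\]
We have $-S''(0)\asymp y^{-3}$ and $S'''\ll y^{-4}$. Using $\sigma_{-1}(l)\ge1$ and summing the geometric series gives
\[
-\re S(x)\gg \frac{x^2}{y(x^2+y^2)}.
\]
By the expansion of $H$ at $0$, the quotient $H(x+iy)/H(iy)$ is $\exp(O(|x|/y^2))$ for $|x|\le cy$ with $c$ small, and it is bounded by $e^{O(1/y)}$ for all $x$. The range $|x|>cy$ is therefore negligible. In the other range, substitute $x=\xi\,|rS''(0)|^{-1/2}$. Since $ry\to\infty$, dominated convergence shows that the integral in $\xi$ tends to $\sqrt{2\pi}$.
\end{proof}

\section{Evaluating the coefficients of large index}\label{sec5}

In this section we put
\[
y_0=\frac{3r}{\pi n},\qquad u=u(n)=\frac{\sqrt3}{2y_0}=\frac{\pi n}{2\sqrt3\,r}.
\]

\begin{proposition}\label{peaks}
Let $0<\delta<\frac1{20}$, let $U$ be sufficiently large, and suppose that $U\le r^{1/2-\delta}$. In any interval of $n$ on which $U\le u(n)\le2U$, each sign is taken by half of the $c_r(n)$, up to an error $O(rU^{1-\delta/2})$.
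\end{proposition}

\subsection{The orbit of $\rho$}
Let $\rho=e^{\pi i/3}$. The invariant function $\Phi=y^6|\Delta|$ attains its maximum exactly on $\SL_2(\Z)\rho$; see~\cite[\S4]{OPS} or~\cite{Mo}. Let $\rho_j=x_j+iy_j$ run over representatives of this orbit modulo $1$. If $\rho_j=\gamma\rho$, where $\gamma$ has bottom row $(c,d)$, put
\[
\alpha_j=c\rho+d,\qquad N_j=|\alpha_j|^2,\qquad\omega_j=(\alpha_j/\overline{\alpha_j})^3.
\]
The ideals $(\alpha_j)$ run once over the ideals of $\Z[\rho]$ that are divisible by no rational prime. A direct computation, using $\det\gamma=1$, gives
\begin{equation}\label{odd}
y_j=\frac{\sqrt3}{2N_j},\qquad 2N_jx_j\ \text{ is an odd integer}.
\end{equation}
Let $\mathcal N$ be the set of the norms $N_j$.

\begin{lemma}\label{norms}
i) Every large $u$ lies within $O(u^{7/24})$ of $\mathcal N$.

ii) For $\sigma>0$, there are $O(\sigma U\log U)$ integers $N\le3U$ such that $N_i=N_j=N$ and $|\omega_i-\omega_j|<\sigma$ for some $i\ne j$.
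\end{lemma}

\begin{proof}
If $A$ is even and $(A,B)=1$, then $A^2+3B^2\in\mathcal N$, as we see by taking $(c,d)=(A-B,2B)$. Choose $A$ with $0\le u-A^2\ll u^{1/2}$. By the sieve of Eratosthenes, there is a $B$ prime to $A$ within $O(u^{1/24})$ of $\sqrt{(u-A^2)/3}$. This proves i).

For ii), remove the greatest common divisor of $\alpha_i$ and $\alpha_j$. Up to units, this leaves coprime nonunits $\beta$ and $\bar\beta$, with $|\beta|^2$ dividing $N$ and $\omega_i/\omega_j=(\beta/\bar\beta)^6\ne1$. Thus $\arg\beta$ is within $O(\sigma)$ of a multiple of $\frac\pi6$, but is not equal to one. The lines through $0$ with these arguments are rational for the lattice $\Z[\rho]$. Counting by parallel rows, there are $O(\sigma Y)$ such $\beta$ with $|\beta|^2\le Y$. Summing $3U/|\beta|^2$ over them gives ii).
\end{proof}

\subsection{Local integrals}
Near $\rho_j$, write $z=x_j+y_j\zeta$ and $v=\frac{\zeta-i}{\zeta+i}$. Under $\gamma^{-1}$, the coordinate $v$ is multiplied by $\alpha_j/\overline{\alpha_j}$. The transformation law of $\Delta$, applied to $\gamma$ and to the stabilizer of $\rho$, therefore gives
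\[
\Delta(z)=\Delta(\rho_j)(1-v)^{12}\exp\mathcal L(\omega_jv^3),
\]
where $\mathcal L$ is holomorphic near $0$, is independent of $j$, and has $\mathcal L(0)=0$. The number $\kappa=\mathcal L'(0)$ is nonzero. Indeed, the Rankin--Cohen expression $12\Delta\,\partial^2\Delta-13(\partial\Delta)^2=-E_4\Delta^2$ has a simple zero at $\rho$. It is covariant under M\"obius maps, and its value on $\exp\mathcal L(v^3)$ is $72\kappa v+O(v^2)$.

Put $h_j(\zeta)=y_j^{w/2}H(x_j+y_j\zeta)$. The function $y^{w/2}|H|$ is invariant under a subgroup of finite index. Hence, uniformly in $j$, we have $|h_j(\zeta)|\asymp|\zeta-i|^{e_j}$ on a fixed disc about $i$, with bounded integers $e_j\geq0$. In particular, $h_j'/h_j\ll|\zeta-i|^{-1}$ near $i$.

For complex $\omega$ and $s$ with $|\omega|\le1$, define
\[
P(\zeta;\omega,s)=12\log(1-v)+\mathcal L(\omega v^3)-6is\zeta.
\]
At $\zeta=i$ and $s=1$ we have $P'=0$ and $P''=-3$. So for $s$ near $1$ there is a unique critical point $\zeta^*$ near $i$, at which $v=(1-s)(1+O(|s-1|))$. Let $\Psi(\omega,s)$ be the critical value. Then $\Psi(0,s)=12\log s+12-6s$. The derivative of $\Psi$ in $\omega$ is $v^3\mathcal L'(\omega v^3)$, evaluated at $\zeta^*$, and so
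\begin{equation}\label{cubic}
\Psi(\omega,s)-\Psi(\omega',s)=\kappa(\omega-\omega')(1-s)^3\big(1+O(|s-1|)\big).
\end{equation}

Fix a small $\ell>0$, and then $s_0>0$ small in terms of $\ell$. For $|s-1|\le s_0$, define the holomorphic function
\[
F_j(s)=r^{1/2}e^{-r\Psi(0,s)}\int_{i-\ell}^{i+\ell}e^{rP(\zeta;\omega_j,s)}h_j(\zeta)\,d\zeta,
\]
and put $g_j(s)=\re(\Psi(\omega_j,s)-\Psi(0,s))$, so that $g_j(s)\ll|s-1|^3$. Move the path to the horizontal segment through $\zeta^*$, on which $\re P''\le-2$. The two connecting pieces are exponentially smaller than $e^{r\Psi(\omega_j,s)}$. This gives
\begin{equation}\label{upper}
F_j(s)\ll e^{rg_j(s)}.
\end{equation}
If $|s-1|\ge r^{-1/3}$, then $h_j(\zeta)=(1+o(1))h_j(\zeta^*)$ for $|\zeta-\zeta^*|\le r^{-1/2}\log r$, and the rest of the path is negligible. In that case,
\begin{equation}\label{lower}
|F_j(s)|\gg|s-1|^{e_j}e^{rg_j(s)}.
\end{equation}

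We compute $c_r(n)$ by integrating over the circle $y=y_0$. With $\Lambda=(\Phi(\rho)y_0^{-6}e^6)^r$ and $\lambda(s)=s-1-\log s$, we have
\[
|\Delta(z)^re(-nz)|=\Lambda\left(\frac{\Phi(z)}{\Phi(\rho)}\right)^re^{6r\lambda(y/y_0)}.
\]
Put $s_j=y_j/y_0=u/N_j$. For each $j$ with $|s_j-1|\le s_0$, move the piece $|x-x_j|\le\ell y_j$ of the circle to height $y_j$. These pieces are disjoint because $\ell$ is small. The vertical connectors and the rest of the circle stay away from the orbit of $\rho$, and $H\ll y^{-w}$. As $s_0$ is small in terms of $\ell$, they contribute $O(\Lambda e^{-cr})$ for some $c>0$. We obtain
\begin{equation}\label{peaksum}
\frac{r^{1/2}c_r(n)}{\Lambda}=\sum_{|s_j-1|\le s_0}y_j^{1-w/2}e^{-6r\lambda(s_j)}\left(\frac{\Delta(\rho_j)}{|\Delta(\rho_j)|}\right)^re(-nx_j)F_j(s_j)+O(e^{-cr}),
\end{equation}
after decreasing $c$. The sum has $O(u)$ terms.

\subsection{Proof of Proposition~\ref{peaks}}
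We divide the proof into four steps.

\medskip\noindent\emph{Step 1: reduction to one norm.}
Put $\eta=U^{-\delta}$. Given $n$, let $N$ be an element of $\mathcal N$ nearest to $u$, let $d=|u-N|$, and let $D$ be the least power of $2$ with $D\ge\max(1,d)$. By Lemma~\ref{norms}, $D\le U^{1/3}$.

We discard $n$ if some other $N'\in\mathcal N$ has $|u-N'|<d+\eta$. This removes $O(r\eta U)$ values of $n$. We also discard $n$ if two of the points of norm $N$ have $|\omega_i-\omega_j|<D^{-1}r^{-\delta/2}$. Each pair $(N,D)$ accounts for $O(rD)$ values of $n$, so by Lemma~\ref{norms} this removes $O(r^{1-\delta/2}U\log^2U)$ values. Both losses are $O(rU^{1-\delta/2})$.

The remaining $n$ with a given pair $(N,D)$ form at most two intervals. For this pair, put
\[
M=\frac{r\eta^2D}{U^2},\qquad R=\left(\frac Mr\right)^{1/3}.
\]
Our assumptions give
\[
M\ge Dr^\delta,\qquad \max(r^{-1/3},U^{-1})\le R\le U^{-1/2},\qquad \left|\frac uN-1\right|\le R.
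\]

Consider a term of~\eqref{peaksum} of norm $N'\neq N$, and let $d'=|u-N'|$. By~\eqref{upper}, its ratio to $y_0^{1-w/2}e^{-6r\lambda(u/N)}$ is
\[
\ll\exp\left(-\frac{3r(d'^2-d^2)}{u^2}+O\left(\frac{rd'^3}{u^3}\right)\right).
\]
We have $d'\ge D/2$ and $d'^2-d^2\ge\eta d'$. If $d'\le2U^{1/3}$, the error term is negligible, since $d'^2/u=o(\eta)$. If $d'>2U^{1/3}$, it is absorbed because $d'^2-d^2\ge\frac34d'^2$ and $d'/u\le2s_0$. The ratio is therefore $O(e^{-cM/\eta})$. It follows that $c_r(n)$ is a positive multiple of
\begin{equation}\label{onenorm}
F(u/N)+O(e^{-cM/\eta}),\qquad F(s)=\sum_{N_j=N}\left(\frac{\Delta(\rho_j)}{|\Delta(\rho_j)|}\right)^re(-nx_j)F_j(s),
\end{equation}
with a smaller $c>0$.

The function $F$ is real for real $s$, since $z\mapsto-\bar z$ permutes the points of norm $N$ modulo $1$ and conjugates the corresponding terms. By~\eqref{odd}, replacing $n$ by $n+N$ replaces $F$ by $-F$.

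\medskip\noindent\emph{Step 2: the size of $F$.}
Let $p$ be the number of terms in $F$, so that $p\ll U^{\delta/4}$ by the divisor bound. We claim that there is a constant $C_1\ge1$ and a complex number $s^*$ with $|s^*-1|=R$ such that
\begin{equation}\label{Fsize}
|F(s)|\le e^{C_1M}\ \text{ for }|s-1|\le10R,\qquad |F(s^*)|\ge e^{-C_1M}.
\end{equation}
The first bound follows from~\eqref{upper}.

For the second, number the points so that the open arc of length $2\pi/p$ running counterclockwise from $\omega_1$ contains no $\omega_j$. Let $\xi=\overline{\omega_1}e^{-\pi i/2p}$. For $j\ne1$, write $\omega_j=\omega_1e^{-i\theta}$ with $0<\theta\le2\pi-\frac{2\pi}p$. Then
\[
\re\big(\xi(\omega_1-\omega_j)\big)=2\sin\left(\frac\theta2\right)\sin\left(\frac\theta2+\frac\pi{2p}\right)\ge\frac{|\omega_1-\omega_j|}p.
\]
Choose $s^*$ with $\kappa(1-s^*)^3=|\kappa|R^3\xi$. Since $Rp=o(1)$, formula~\eqref{cubic} gives
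\[
r\big(g_1(s^*)-g_j(s^*)\big)\gg\frac{M|\omega_1-\omega_j|}{p}\gg r^{\delta/4}\qquad(j\neq1).
\]
By~\eqref{upper} and~\eqref{lower}, the first term dominates $F(s^*)$, and~\eqref{Fsize} follows.

\medskip\noindent\emph{Step 3: $F$ is rarely small.}
Let $J=\lceil2C_1M\rceil+1$. Suppose that $F=O(e^{-cM/\eta})$ at $J$ points of $[1-R,1+R]$ that are spaced at least $1/(2r)$ apart. Apply Lagrange interpolation at these points, writing the remainder as a Cauchy integral over $|s-1|=10R$. This gives
\[
|F(s^*)|\ll e^{-cM/\eta}\,\frac{(8Rr)^{J-1}}{(J-1)!}+e^{C_1M}\left(\frac29\right)^J.
\]
Since $Rr/M=R^{-2}\le U^2$, the first term is at most $\exp(-cMU^\delta+O(M\log U))$. The second is at most $e^{-2C_1M}$. For large $U$ this contradicts~\eqref{Fsize}, so there are no such $J$ points.

\medskip\noindent\emph{Step 4: alternation.}
Consider a progression $n,n+N,n+2N,\dots$ inside one of the intervals belonging to $(N,D)$. The corresponding values of $u/N$ are equally spaced, with step $\pi/(2\sqrt3\,r)$. Suppose that two consecutive coefficients in the progression do not have strictly opposite signs. Then~\eqref{onenorm} and the intermediate value theorem give a point between the two values of $u/N$ at which $F=O(e^{-cM/\eta})$. Applying Step 3 to the even and odd steps separately, we see that this happens $O(M)$ times.

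Each sign is thus taken by half of the terms of the progression, up to $O(M)$. There are $O(N)$ progressions for each pair $(N,D)$, and
\[
\sum_{N,D}NM\ll rU^{1/3}.
\]
Together with the losses in Step 1, this proves the proposition. \qed

\section{Bounds}\label{sec6}

We now prove Theorem~\ref{genlehmer}. On a compact part of an interval $J$ with $p=1$, formula~\eqref{expansion} shows that $c_r(n)\ne0$ for large $r$. So we take an interval with $p=2$. Put $\theta_l=(\psi_{1,l}-\psi_{2,l})/2\pi i$ and
\[
W(r,n)=\frac12+\sum_{l=0}^L\theta_l(n/r)\,r^{1-l},
\]
where $L\ge6$ will be chosen later. By~\eqref{expansion},
\begin{equation}\label{near}
c_r(n)=0\quad\Longrightarrow\quad W(r,n)=m+O(r^{-L})\ \text{ for some }m\in\Z.
\end{equation}
The function $\theta_0$ is real. Since $\theta_0'=z_2-z_1$, Lemma~\ref{independence} shows that $\theta_0$ is transcendental over $\CC(t)$.

The main danger is that the graph of $W$ might nearly contain a line. For bounded $c$, we have
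\begin{equation}\label{line}
W(r,tr+c)=\theta_0r+\left(\tfrac12+c\theta_0'+\theta_1\right)+\frac{B_1}{r}+\frac{B_2}{r^2}+O(r^{-3}),
\end{equation}
where the error term is holomorphic in $1/r$, the $\theta_l$ are evaluated at $t$, and
\[
B_1=\tfrac12\theta_0''c^2+\theta_1'c+\theta_2,\qquad B_2=\tfrac16\theta_0'''c^3+\tfrac12\theta_1''c^2+\theta_2'c+\theta_3.
\]

\begin{lemma}\label{resultant}
The resultant of $B_1$ and $B_2$ with respect to $c$ is not identically zero on $J$.
\end{lemma}

\begin{proof}
Putting $n=tr+c$ amounts to replacing $H(z)$ by $H(z)e(-cz)$. Hence $2\pi iB_l=B_{1,l}-B_{2,l}$, where $B_{j,l}$ is the coefficient of $r^{-l}$ in the logarithm of the saddle point expansion at $z_j$ of
\[
\int\big(\Delta(z)e(-tz)\big)^rH(z)e(-cz)\,dz.
\]
This is a polynomial of degree $l+1$ in $c$. Its coefficients are universal polynomials in $1/\partial E_2$ and the derivatives of $E_2$ and $\log H$ at $z_j$. The form $H$ is algebraic over $\CC(E_4,E_6)$. By Ramanujan's differential equations, all these derivatives are polynomials in $E_2$ with coefficients algebraic over $\CC(E_4,E_6)$.

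By Lemma~\ref{independence}, the functions $t,E_4(z_1),E_6(z_1),E_4(z_2),E_6(z_2)$ generate a rational function field in five variables. Put
\[
\beta_2=\partial E_2(z_1)=\frac{t^2-E_4(z_1)}{12},\qquad \beta_3=\partial^2E_2(z_1)=\frac{t^3-3tE_4(z_1)+2E_6(z_1)}{72}.
\]
Take the valuation of this field given by the order of vanishing along $\beta_2=0$, and extend it to an algebraic closure. It is trivial on $\CC(E_4(z_1),E_6(z_1))$ and on $\CC(t,E_4(z_2),E_6(z_2))$, and $\beta_3$ is a unit. So the derivatives of $E_2$ and $\log H$ at $z_1$ are integral, and so are the coefficients of $B_{2,l}$.

In the expansion at $z_1$, make the formal substitutions
\[
2\pi i(z-z_1)=\frac{\beta_2}{\beta_3}\,v,\qquad r=\frac{\beta_3^2}{\beta_2^3}\,r',\qquad c=\frac{\beta_3}{\beta_2}\,\gamma.
\]
Modulo the maximal ideal, the nonconstant part of the exponent becomes $r'(v^2/2+v^3/6)-\gamma v$. The corresponding integral is an Airy function. With $Z=\frac{r'}3(1+2\gamma/r')^{3/2}$, the logarithm of its expansion is, apart from a constant and $-\frac12\log r'$,
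\begin{multline*}
\frac{r'}3+\gamma-Z-\frac14\log\left(1+\frac{2\gamma}{r'}\right)-\frac5{72Z}+\frac5{144Z^2}+\cdots\\
=-\frac{12\gamma^2+12\gamma+5}{24r'}+\frac{8\gamma^3+24\gamma^2+30\gamma+15}{48r'^2}+\cdots.
\end{multline*}
These two coefficients are the reductions of $(\beta_2^3/\beta_3^2)^lB_{1,l}$ for $l=1,2$, viewed as polynomials in $\gamma$. The polynomials $(\beta_2^3/\beta_3^2)^lB_{2,l}$ reduce to zero, since $3l>l+1$.

The cubic above leaves the remainder $(32\gamma+25)/3$ on division by the quadratic, and the quadratic has no real root. Thus the reduced resultant is nonzero, and the lemma follows.
\end{proof}

Let $\mathcal T_H$ consist of $1$, the exceptional set of Proposition~\ref{saddle}, and the zeros of $\theta_0''$ and of the resultant in the intervals with $p=2$. These zeros are isolated, so $\mathcal T_H$ is closed and countable.

By compactness and dyadic subdivision, we may assume that $I$ is a compact interval in $J\setminus\mathcal T_H$ and that $K\le r\le2K$, with $K$ a large integer. Let $\mathcal Z$ be the set of triples $(r,n,m)$ arising from~\eqref{near} with $n/r\in I$. Their coordinates have bounded denominators.

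\begin{lemma}\label{collinear}
No four points of $\mathcal Z$ are collinear.
\end{lemma}

\begin{proof}
Suppose that four points lie on a line. By~\eqref{near}, the second divided differences of $W$ at these points are $O(K^{-L})$. If $r$ is constant on the line, this contradicts the fact that the second derivative of $W$ in $n$ is $\theta_0''/r+O(K^{-2})$.

So $n=tr+c$ on the line for some real $t$ and $c$, and $m$ is linear in $r$. Between our points $n/r$ stays in $I$, and
\[
r^3\frac{d^2}{dr^2}W(r,tr+c)=c^2\theta_0''(n/r)+O\left(\frac{c^2}K+|c|+1\right).
\]
It follows that $c=O(1)$. Hence $t$ is within $O(1/K)$ of $I$, and~\eqref{line} applies. A second divided difference of $W-m$ now gives $B_1\ll1/K$. The third divided difference of $r(W-m)$ gives $B_2\ll1/K$. The resultant at $t$ is therefore $O(1/K)$, which is impossible for large $K$.
\end{proof}

\begin{lemma}\label{curves}
There are $O(K^{2\delta})$ real plane algebraic curves of bounded degree such that, for each $(r,n,m)\in\mathcal Z$, the point $(r,n)$ lies within $O(K^{-3})$ of one of them.
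\end{lemma}

\begin{proof}
Write $(r,n)=K(\alpha,\beta)$ and $\widetilde W(\alpha,\beta)=W(r,n)/K$. As $K\to\infty$, the function $\widetilde W$ tends to $\alpha\theta_0(\beta/\alpha)$ uniformly on a fixed complex neighborhood of our region. Cover the region by $O(K^{2\delta})$ squares of side $K^{-\delta}$, and fix one of them.

Let $P=\binom{d+3}3$ be the number of monomials of degree at most $d$ in three variables. Evaluate these monomials at any $P$ of the points $(\alpha,\beta,m/K)$ lying over the square, and take the determinant. If it is nonzero, it is $\gg K^{-dP}$, by the bound on the denominators. On the other hand, replace $m/K$ by $\widetilde W$ and expand in Taylor series in $(\alpha,\beta)$, as in~\cite{BP}. This bounds the determinant by $O(K^{-\delta S}+K^{-L})$, where $S\gg P^{3/2}$ is the least possible sum of the degrees of $P$ distinct monomials in two variables.

Fix $d$ so that $\delta S>dP$, and require $L>dP$. Then all these determinants vanish. Hence the points over the square satisfy an equation $Q(\alpha,\beta,m/K)=0$, where $Q$ is a real polynomial of degree at most $d$ whose coefficient vector has length $1$.

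Since $\theta_0$ is transcendental, $Q(\alpha,\beta,\alpha\theta_0(\beta/\alpha))$ is not identically zero. By compactness in $Q$ and in the point, there is an integer $V\geq1$, independent of $L$, such that at every point some directional derivative of this function of order at most $V$ is $\gg1$. We now fix $L>\max(dP,4V,6)$.

Let $G$ be the polynomial obtained from $Q(\alpha,\beta,\widetilde W)$ by replacing $\widetilde W$ with its Taylor polynomial of degree $V+\lceil L/\delta\rceil$ at the center of the square. Our points lie in the set where $|G|\le C_2K^{-L}$, for some constant $C_2$. For large $K$, the real or imaginary part of one directional derivative of $G$, of order at most $V$, is $\gg1$ in absolute value throughout the square. If this order is $0$, the set is empty. Otherwise, by divided differences, the set meets each line in that direction in measure $O(K^{-L/V})=O(K^{-4})$. Each of our points is thus within $O(K^{-4})$ of a side of the square or of the curve $|G|^2=C_2^2K^{-2L}$. Rescaling by $K$ proves the lemma.
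\end{proof}

\begin{proof}[Proof of Theorem~\ref{genlehmer}]
In a square of side $O(K)$, an algebraic curve of bounded degree consists of $O(1)$ points and convex arcs, with total length $O(K)$ and total turning $O(1)$. Fix a small $c_0>0$. Cut each curve of Lemma~\ref{curves} into $O(K^{2/3})$ pieces, each of length at most $c_0K^{1/3}$ and turning at most $K^{-2/3}$.

Take three points of $\mathcal Z$ whose projections lie within $O(K^{-3})$ of one piece. Consider the $2\times2$ minors of their two difference vectors. The minor in the coordinates $(r,n)$ is $O(c_0^2)+o(1)$. Since it has bounded denominator, it vanishes, and the projections are collinear. The second derivatives of $W$ are $O(1/K)$, so by~\eqref{near} the other two minors are $O(c_0^3)+o(1)$, and they vanish too.

Thus all the points of $\mathcal Z$ belonging to one piece are collinear. By Lemma~\ref{collinear}, there are at most three of them. Therefore $\#\mathcal Z\ll K^{2/3+2\delta}$, and the theorem follows because $\delta$ is arbitrary.
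\end{proof}

\end{document}
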